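\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{A short proof that at most nine lines \\ in three-space have pairwise distance one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A problem of J.E.\ Littlewood asks how many congruent infinite circular cylinders can touch pairwise.
We give a short, computer-free proof of H\"ofer's theorem that there are at most nine.
To each axis we attach a $3\times3$ matrix, and for nonparallel axes a single identity between sums of squares leads to the linear independence of these matrices.
\end{abstract}

\section{Introduction}

The following question goes back to J.E.\ Littlewood \cite[p.\ 20, Problem 7]{Littlewood1968}.

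\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
Can seven congruent infinite circular cylinders be placed in three-space so that every two of them touch?
\end{minipage}}
\end{center}

Boz\'oki, Lee and R\'onyai \cite{Bozoki2015} found such an arrangement.
The number of cylinders was bounded from above by $24$ by Bezdek \cite{Bezdek2005}, by $18$ by Koizumi \cite{Koizumi2025}, by $10$ by Dillon, Koizumi and Luo \cite{Dillon2025}, and by $9$ by H\"ofer \cite{Hoefer2026}.
Recently Kitamura, Liu, Mati\'c, Radoi\v{c}i\'c and Spomer \cite{Kitamura2026} obtained the sharp bound $7$ through a computer search over sign patterns.
To our knowledge, $9$ remains the best bound proved without a computer, and the purpose of this paper is to prove it more simply.
As usual, we take cylinders of diameter one and replace them by their axes, which are then lines at pairwise distance one.

The main work in \cite{Hoefer2026} is to bound the isotropic subspaces of a bilinear form on symmetric $6\times6$ matrices.
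This requires a normal form for two quadratic forms on subspaces of $\R^6$, followed by a construction of positive definite subspaces in several cases.
We need neither of these, nor the independence of triples of direction vectors.
Instead, we write the matrix of Pl\"ucker products of the lines as a difference of two Gram matrices, $g_{ij}=a_i\cdot a_j-b_i\cdot b_j$ (Definition \ref{DefSplit}).
The formula $(x+y)^2=(x-y)^2+4xy$ gives an identity (Lemma \ref{identity}) which holds for \emph{every} such splitting.
We are therefore free to change the splitting during an induction, which shows that the matrices $a_ib_i^T$ are affinely independent (Lemma \ref{affine}).
For one explicit splitting in $\R^3$, a trace shows that they are even linearly independent, and this is the bound $3\cdot3=9$ of Theorem \ref{ninelines}.

Some ingredients come from earlier work.
The matrix $(g_{ij})$ and its signature were used by Koizumi \cite{Koizumi2025}.
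From H\"ofer we take the idea of squaring the distance condition and passing to rank-one matrices, as well as the rank estimate \eqref{half} for a minimal dependence \cite[Lemma 5]{Hoefer2026}.
Up to a scaling, the nine linear equations in our last step describe the positive definite subspace which he uses for the full space $\R^6$ \cite[Lemma 4]{Hoefer2026}.
No result of these papers is assumed below.

\section{Exclusion of parallel lines}

The \emph{distance} of two lines is the minimum of the Euclidean distances between their points.
The following lemma is known, even with $4$ in place of $8$ \cite{Koizumi2025,Hoefer2026}.
For the weaker form a rough count suffices, cf.\ \cite[Lemma 2.4]{Kitamura2026}.

\begin{lemma}\label{parallel}
If $n$ lines have pairwise distance one and two of them are parallel, then $n\le8$.
\end{lemma}

\begin{proof}
Project orthogonally along the two parallel lines.
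They become points $P,Q$ at distance one, and the image of each other line has distance one from both $P$ and $Q$.
If this image is a point, it forms an equilateral triangle with $P$ and $Q$; this accounts for at most two lines.
If the image is a line, it cannot separate $P$ from $Q$, as this would force $\|P-Q\|\ge2$.
So it is one of the two parallels to $PQ$ at distance one, and the original line lies in one of two fixed planes.
A plane contains at most two of our lines, since disjoint coplanar lines are parallel, and among three of them one distance is the sum of the other two.
Hence $n\le2+2+2\cdot2$.
\end{proof}

\section{Pl\"ucker coordinates and an identity}

In this section and in Lemma \ref{affine}, let $\ell_1,\ldots,\ell_n$ be pairwise nonparallel lines at pairwise distance one.
Write $\ell_i=\R l_i+p_i$ with $\|l_i\|=1$ and put $m_i:=p_i\times l_i$, so that $(l_i,m_i)$ are Pl\"ucker coordinates of $\ell_i$.
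Let $G$ be the symmetric $n\times n$ matrix with entries
\[ g_{ij}:=(p_i-p_j)\cdot(l_i\times l_j)=m_i\cdot l_j+l_i\cdot m_j. \]
For $i\ne j$ the vector $l_i\times l_j\neq0$ is orthogonal to $\ell_i$ and $\ell_j$, so their distance is $|g_{ij}|/\|l_i\times l_j\|$.
Therefore
\begin{equation}\label{dist}
g_{ij}^2=\|l_i\times l_j\|^2=1-(l_i\cdot l_j)^2 ,
\end{equation}
and this also holds for $i=j$.
In particular, $g_{ij}=0$ if, and only if, $i=j$.

\begin{definition}\label{DefSplit}
A splitting of type $(s,t)$ consists of vectors $a_1,\ldots,a_n\in\R^s$ and $b_1,\ldots,b_n\in\R^t$ such that
\[ g_{ij}=a_i\cdot a_j-b_i\cdot b_j\qquad\text{for all } i,j. \]
Given a splitting, we write $v_i:=\binom{a_i}{b_i}\in\R^{s+t}$.
\end{definition}

We use two examples. First,
\begin{equation}\label{standard}
a_i=l_i+\tfrac12m_i,\qquad b_i=l_i-\tfrac12m_i
\end{equation}
is a splitting of type $(3,3)$, and consequently $\rk G\le6$.
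Second, there is a splitting with $s+t=\rk G$.
Indeed, if $G$ has $s$ positive and $t$ negative eigenvalues, the spectral theorem gives $G=A^TA-B^TB$ with $A\in\R^{s\times n}$ and $B\in\R^{t\times n}$, and we take the columns of $A$ and $B$.

For a matrix $X$, let $\|X\|^2$ denote the sum of the squares of its entries.

\begin{lemma}\label{identity}
For every splitting and all $c_1,\ldots,c_n\in\R$,
\[ \Bigl\|\sum_i c_iv_iv_i^T\Bigr\|^2+\Bigl\|\sum_i c_il_il_i^T\Bigr\|^2
 =\Bigl(\sum_i c_i\Bigr)^2+4\,\Bigl\|\sum_i c_ia_ib_i^T\Bigr\|^2. \]
\end{lemma}

\begin{proof}
We have $(v_i\cdot v_j)^2=(a_i\cdot a_j+b_i\cdot b_j)^2=g_{ij}^2+4(a_i\cdot a_j)(b_i\cdot b_j)$, so by \eqref{dist}
\[ (v_i\cdot v_j)^2+(l_i\cdot l_j)^2=1+4(a_i\cdot a_j)(b_i\cdot b_j). \]
Multiply by $c_ic_j$ and sum over $i,j$, using that for any vectors $x_i,y_i$
\[ \sum_{i,j}c_ic_j(x_i\cdot x_j)(y_i\cdot y_j)=\Bigl\|\sum_i c_ix_iy_i^T\Bigr\|^2. \qedhere \]
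\end{proof}

\section{Results on $n$ lines}

\begin{lemma}\label{affine}
For every splitting, the matrices $a_1b_1^T,\ldots,a_nb_n^T$ are affinely independent.
That is, $\sum_i c_ia_ib_i^T=0$ and $\sum_i c_i=0$ together imply $c_1=\ldots=c_n=0$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all families of lines and all splittings at once.
The case $n=1$ is trivial.
Let $n\ge2$, and suppose that $c\ne0$ satisfies both equations.
A splitting restricts to a splitting for any $n-1$ of the lines, so by the induction hypothesis no $c_i$ is zero.
Thus $C:=\diag(c_1,\ldots,c_n)$ is invertible.

Let $V$ be the matrix with columns $v_1,\ldots,v_n$.
Lemma \ref{identity} gives $VCV^T=\sum_i c_iv_iv_i^T=0$.
So the column space of $CV^T$ lies in the kernel of $V$, whence $\rk V\le n-\rk V$.
Since $G=V^TDV$ for a diagonal matrix $D$ with diagonal entries $\pm1$, the rank $r$ of $G$ satisfies
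\begin{equation}\label{half}
2r\le2\rk V\le n.
\end{equation}

Now choose a new splitting, of type $(s,t)$ with $s+t=r$.
By the induction hypothesis, the first $n-1$ lines yield $n-1$ affinely independent points of $\R^{s\times t}$.
Hence $n-2\le st\le r^2/4$.
With \eqref{half} we obtain $2r-2\le r^2/4$, that is,
\[ (r-4)^2\ge8. \]
But $r\le6$, and $r\ge2$ because $G$ has the minor $g_{11}g_{22}-g_{12}^2=-g_{12}^2\ne0$.
So $(r-4)^2\le4$, a contradiction.
\end{proof}

\begin{theorem}\label{ninelines}
A set of lines in Euclidean three-space with pairwise distance one has at most nine elements.
\end{theorem}

\begin{proof}
Suppose there are ten such lines.
By Lemma \ref{parallel} they are pairwise nonparallel.
Take the splitting \eqref{standard}.
The ten matrices $a_ib_i^T$ lie in the nine-dimensional space $\R^{3\times3}$, so $\sum_i c_ia_ib_i^T=0$ for some $c\ne0$.
Put
\[ \sigma:=\sum_i c_i,\qquad S:=\sum_i c_iv_iv_i^T\in\R^{6\times6}. \]
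Lemma \ref{identity} gives $\|S\|^2\le\sigma^2$.
From $a_i+b_i=2l_i$ we get
\[ \Tr(v_iv_i^T)=\|a_i+b_i\|^2-2\,a_i\cdot b_i=4-2\Tr(a_ib_i^T), \]
and so $\Tr S=4\sigma$.
The Cauchy-Schwarz inequality for the six diagonal entries of $S$ now yields
\[ 16\sigma^2=(\Tr S)^2\le6\,\|S\|^2\le6\sigma^2. \]
Hence $\sigma=0$, and Lemma \ref{affine} forces $c=0$, a contradiction.
\end{proof}

\end{document}
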